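\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\cG}{{\cal G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{On the Lorentz, gauge and BRST invariance of chiral Yang-Mills theory with Faddeevian anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two dimensional chiral gauge theory with a Faddeevian anomaly is studied for an arbitrary compact gauge group and arbitrary massless Weyl fermions. All Lorentz invariant regularizations of this type with a non-negative mass term are determined. For a simple group, or for $U(1)$, there is exactly one, that of Mitra. The other members of the one-parameter class used in the literature are not Lorentz invariant. The admissible theories are quantized on a circle. Their physical states, defined by the anomalous Gauss law, are shown to coincide with the BRST cohomology, at ghost number zero, of an anomaly free theory. The physical hamiltonian is constructed without a cutoff as a self-adjoint operator which is bounded below and has a discrete spectrum. For fermions of one chirality it is a direct summand of the hamiltonian of vector QCD$_2$. The known mapping of chiral QED onto the vector Schwinger model is the Abelian case of this equivalence.
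\end{abstract}

\maketitle

\section{Introduction}

A local symmetry of a classical theory need not survive quantization. In two dimensions such an anomaly does not always make the theory inconsistent. Jackiw and Rajaraman showed this for the chiral Schwinger model by using the mass term which the regularization leaves undetermined \cite{JR}. Faddeev had proposed that an anomalous theory be treated as one whose Gauss law is second class by itself \cite{FAD}. Mitra, and Ghosh and Mitra, found a non-covariant mass term which realizes this proposal and still gives a relativistic spectrum \cite{PM}.

Rahaman, Yasmin and Aziz \cite{RYA} restored the gauge symmetry of Mitra's model in two ways. The formalism of Batalin, Fradkin and Vilkovisky (BFV) \cite{BFV} gave them a BRST invariant action with a Wess-Zumino term. The prescription of Mitra and Rajaraman \cite{MR}, which adds no fields, gave them the vector Schwinger model. They asked how one particular Faddeevian regularization comes to have this property.

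The Abelian model has since been examined further \cite{GR,AR21}. In particular it was recovered by imposing a chiral constraint on the vector and axial Schwinger models \cite{AR21}. There is also a one-parameter class of Faddeevian regularizations, due to Abreu, Ilha, Neves and Wotzasek \cite{AINW}. It has been reported to be Lorentz invariant \cite{AINW,AR03} and has been BRST quantized \cite{AR20}. Non-Abelian versions were set up in \cite{RM,AR06}. In \cite{AR06} Poincar\'e invariance was again reported for the one-parameter class, while unitarity and the gauge invariant formulation were left open. To our knowledge the mapping of \cite{RYA} has been obtained only for the Abelian model, whose field equations are linear.

Here we treat every compact gauge group, and so include the interacting theories. We find all the Lorentz invariant Faddeevian regularizations with a non-negative mass term (Result 1), which corrects the reports just mentioned. We prove that the anomalous theory and its BRST extension are equivalent as operator theories (Result 2). We construct the physical hamiltonian on a space of positive norm, which gives unitary time evolution on the circle (Result 3). Finally we show that the chiral theory is one definite sector of vector QCD$_2$ (Result 4). The methods we borrow are credited where they are used.

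In Sec.~II we describe the model and its constraints. The regularizations are classified in Sec.~III. Sec.~IV contains the BRST reformulation and Sec.~V the construction of the hamiltonian. The reformulation in the usual phase space is given in Sec.~VI. In Sec.~VII we compare our findings with the one-parameter class, and Sec.~VIII is a short discussion.

\section{Bosonized model with a general Faddeevian regularization}

Let $G$ be a compact connected group with Lie algebra $\fg$. We write $X\cdot Y$ for an invariant positive scalar product on $\fg$, which absorbs the coupling constants. We put $D_\mu=\partial_\mu+[A_\mu,\,\cdot\,]$, $A=A_1$, $D=D_1$ and $E=F_{01}$. Smeared fields are written as $j(\lambda)=\int\lambda\cdot j\,dx$. All constant matrices on $\fg$ below commute with the adjoint action. Such a matrix is a number on each simple ideal and is arbitrary on the centre.

The left moving $(+)$ and right moving $(-)$ Weyl fermions belong to arbitrary representations. After bosonization \cite{WIT} their currents $j_\pm$ and free energy densities $h_\pm$ obey
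\begin{eqnarray}
\{j_\pm(\mu),j_\pm(\lambda)\}&=&j_\pm([\mu,\lambda])\pm\int\mu\cdot K_\pm\lambda',\qquad
\{h_\pm(f),j_\pm(\lambda)\}=\pm j_\pm(f\lambda'),\label{KM}\\
\{h_\pm(f),h_\pm(g)\}&=&\pm h_\pm(fg'-gf'),\label{VIR}
\end{eqnarray}
where $X\cdot K_\pm Y=-\frac{1}{2\pi}{\rm tr}_\pm XY$. The anomaly is $K=K_+-K_-$. Gauge transformations are generated by $DE+j_++j_-$, with $\delta A=-D\lambda$. Under them
\begin{equation}
J_\pm=j_\pm\pm K_\pm A,\qquad T_\pm=h_\pm\pm A\cdot j_\pm+\tfrac12A\cdot K_\pm A
\end{equation}
are covariant and invariant respectively.

The regularization leaves free a $G$-invariant quadratic form in $A_0$ and $A$. In the Faddeevian case $A_0$ remains a Lagrange multiplier. The most general hamiltonian density is then ${\cal H}-A_0\cdot\cG$, where
\begin{equation}
{\cal H}=\tfrac12E\cdot E+T_++T_-+\tfrac12A\cdot VA,\qquad \cG=DE+j_++j_-+BA.\label{MODEL}
\end{equation}
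The matrix $B$ is arbitrary and $V$ is symmetric. We assume $V\ge0$, so that ${\cal H}\ge0$. The model of \cite{PM,RYA},
\begin{equation}
{\cal L}=\dot\phi\phi'-\phi'^2+2e\phi'(A_0-A_1)-2e^2A_1^2+\tfrac12F_{01}^2,\label{MITRA}
\end{equation}
has $j_+=2e\phi'$, $j_-=0$, $B=0$ and $V=K=2e^2$. (The $A_1^2$ term of this lagrangian is misprinted in \cite{RYA} with the opposite sign.)

With $H(f)=\int f{\cal H}$, equation (\ref{KM}) gives
\begin{eqnarray}
\{\cG(\mu),\cG(\lambda)\}&=&\cG([\mu,\lambda])+\int\mu\cdot(\kappa\lambda'-B[A,\lambda]),\qquad\kappa=K-B-B^T,\label{GG}\\
\{H(f),\cG(\lambda)\}&=&\int\lambda\cdot\left((fVA)'-fBE\right).\label{HG}
\end{eqnarray}
We call the regularization Faddeevian when the Schwinger term $\kappa$ is invertible. The preservation of $\cG\approx0$ then determines $A_0$ through
\begin{equation}
\kappa A_0'-B[A,A_0]=BE-VA'.\label{A0}
\end{equation}
The equations of motion are
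\begin{equation}
\dot A=E+DA_0,\qquad D_0E=J_--J_+-VA+B^TA_0,\qquad(D_0\mp D_1)J_\pm=\pm K_\pm E.\label{EOM}
\end{equation}
It is convenient to define
\begin{equation}
S=\kappa^{-1}V,\qquad R=1+\kappa^{-1}B,\qquad N=B^T\kappa^{-1}B.
\end{equation}
Then $R^T\kappa R=K+N$ and $\cG=DE+J_++J_--R^T\kappa A$.

\section{Lorentz invariant regularizations}

In this section space is the real line. The failure of one candidate for the boost generator would not exclude the existence of another. We therefore derive the necessary conditions from the spectrum of small oscillations about the vacuum $A_\mu=E=J_\pm=0$.

Linearizing (\ref{EOM}) and eliminating $A_0$ by (\ref{A0}), we get
\begin{equation}
\dot A=RE-SA',\qquad\dot E=N\partial_x^{-1}E-R^TVA-J_++J_-,\qquad\dot J_\pm=\pm J_\pm'\pm K_\pm E.\label{LIN}
\end{equation}
For waves $e^{i(px-\omega t)}$ with $p\neq0$ this is an eigenvalue problem $\omega v=M(p)v$ for $v=(A,E,J_+,J_-)$. Here
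\begin{equation}
M(p)=p^{-1}\,{\rm diag}(0,N,0,0)+M_0+p\,{\rm diag}(S,0,-1,1),\label{MP}
\end{equation}
with $M_0$ independent of $p$. The linearized Gauss law maps the space of the $v$ onto $\fg$, since it contains $ipE$. It is constant in time for every solution of (\ref{LIN}), because $R^T\kappa R=K+N$. Thus $M(p)$ vanishes on the quotient by the physical subspace. The physical frequencies are the eigenvalues of $M(p)$ with $\dim\fg$ zeros removed.

Suppose that the set of physical pairs $(\omega,p)$ is invariant under boosts. If $\omega^2-p^2$ takes a value $m^2\neq0$ on it, the nonzero polynomial $\det(p\omega-pM(p))$ vanishes at infinitely many points of an irreducible conic. It is then divisible by $\omega^2-p^2-m^2$. Hence only finitely many values of $m^2$ occur. It follows that $p\omega\to0$ as $p\to0$, and that $\omega^2/p^2\to1$ as $p\to\infty$.

By (\ref{MP}), the first limit makes all eigenvalues of the symmetric matrix $N$ vanish. The second makes all eigenvalues of $S$ equal to $\pm1$, the zero block being accounted for by the removed zeros. So $V$ is invertible and therefore positive. Since $VS$ is symmetric, $S$ is diagonalizable and $S^2=1$. We have obtained the necessary conditions
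\begin{equation}
B^T\kappa^{-1}B=0,\qquad V\kappa^{-1}V=\kappa.\label{COND}
\end{equation}

These conditions are also sufficient for the full nonlinear theory. The first implies that $B$ vanishes on every simple ideal. For fields which decay at infinity, with $A_0(-\infty)=0$, equation (\ref{A0}) gives
\begin{equation}
A_0=-SA+\kappa^{-1}B\int_{-\infty}^xE.
\end{equation}
The last term is central and is annihilated by $B^T$. Put $a_0=-SA$, $a_1=A$, $a_\pm=a_0\pm a_1$ and $D_\pm=D_0\pm D_1$. The covariant derivatives may equally be formed with $a_\mu$. Equations (\ref{EOM}) and the Gauss law become
\begin{equation}
F_{01}(a)=RE,\qquad D_\pm E=R^T\kappa\,a_\pm\mp2J_\pm,\qquad D_\mp J_\pm=\pm K_\pm E,\qquad(1\pm S)a_\pm=0.\label{COV}
\end{equation}
The last pair of equations is equivalent to $a_0=-Sa_1$ because $S^2=1$. This system is manifestly covariant, with $E$ a scalar and $a_\pm$, $J_\pm$ light-cone components of vectors.

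The boosts are moreover canonical. By (\ref{GG}) and (\ref{HG}), $H(g)+\cG(\lambda_g)$ commutes weakly with the Gauss law if $\lambda_g=gSA-\kappa^{-1}B\int^x_{-\infty} gE$. The Dirac bracket is therefore
\begin{equation}
\{H(f),H(g)\}^*=\int(fg'-gf')(T_+-T_-)+\int\lambda_g\cdot\left((fVA)'-fBE\right),
\end{equation}
where the first term follows from (\ref{KM}) and (\ref{VIR}). In the second, the part quadratic in $E$ contains $N$ and vanishes. The two mixed parts cancel after an integration by parts. The part quadratic in $A$ equals $-\frac12\int(fg'-gf')A\cdot VSA$. Using (\ref{COND}) we find
\begin{equation}
\{H(f),H(g)\}^*=\int(fg'-gf'){\cal P},\qquad{\cal P}=T_+-T_--\tfrac12A\cdot\kappa A.
\end{equation}
The Gauss law gives $P=\int{\cal P}\approx\int(E\cdot A'+h_+-h_-)$, which generates translations. With $H=H(1)$ we obtain the Poincar\'e algebra $\{H,H(x)\}^*=P$, $\{H(x),P\}^*=-H$, $\{H,P\}^*=0$.

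It remains to solve (\ref{COND}). If $\kappa$ is definite on the centre, as it must be when $G$ has at most one $U(1)$ factor, then $B=0$. In general, if $K$ is invertible then so is $R$, since $R^T\kappa R=K$. The substitution $a_\mu\to Ra_\mu$ then turns (\ref{COV}), ${\cal H}$ and ${\cal P}$ into those of the model with $B=0$ and mass matrix $R^TVR$.

For $B=0$ we have $V=KS$. The eigenspaces $\fg_\pm$ of $S$ are $K$-orthogonal ideals, and $K$ is positive on $\fg_+$ and negative on $\fg_-$. Conversely, every such splitting of $\fg$ gives a solution. The only freedom is on the centre.

\result{1}{A Faddeevian regularization with $V\geq0$ is Lorentz invariant if and only if (\ref{COND}) holds. If $G$ has at most one $U(1)$ factor, the only solution is $B=0$, $V=|K|$, with $K$ invertible. For any $G$ and invertible $K$, every solution reduces to one with $B=0$. These form the manifold $O(n_+,n_-)/(O(n_+)\times O(n_-))$, where $(n_+,n_-)$ is the signature of $K$ on the centre of $\fg$.}

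The second condition in (\ref{COND}) is familiar from the theory of free chiral bosons \cite{TSE}. The next section shows why it occurs here.

\section{BRST invariant reformulation and the physical states}

The idea of the conversion method is to add fields whose brackets cancel the second class part of the constraint algebra \cite{FAD,BFV}. These become the Wess-Zumino fields \cite{FIK}. From now on $K$ is invertible, $B=0$ and (\ref{COND}) holds. Space is a circle of length $2\pi$. We replace $G$ by its universal cover, so that only gauge transformations connected to the identity are involved.

We introduce a current $w$ with
\begin{equation}
\{w(\mu),w(\lambda)\}=w([\mu,\lambda])-\int\mu\cdot K\lambda'.\label{WW}
\end{equation}
Then $\tilde\cG=\cG+w$ is first class. Since $K^{-1}w$ transforms in the same way as $A$, the density
\begin{equation}
\tilde{\cal H}=\tfrac12E\cdot E+T_++T_-+\tfrac12(A-K^{-1}w)\cdot V(A-K^{-1}w)={\cal H}-w\cdot SA+\tfrac12w\cdot V^{-1}w\label{HT}
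\end{equation}
is exactly invariant.

To get an action, write $w=K\theta_1$, where $\theta=-d\gamma\,\gamma^{-1}$ and $\gamma$ takes values in $G$. The Wess-Zumino term is an action for chiral bosons of the type given in \cite{SON}:
\begin{equation}
I_{WZ}=\int d^2x\left[\theta_1\cdot(KA_0+VA)-\tfrac12\theta_1\cdot(K\theta_0+V\theta_1)\right]+\Gamma[\gamma],\qquad\Gamma=-\frac1{12}\int\theta\cdot K[\theta,\theta].\label{WZ}
\end{equation}
The last integral is over a three-manifold bounded by space-time. Under $\delta\gamma=\lambda\gamma$ we have $\delta\theta=-d\lambda+[\lambda,\theta]$ and $\delta\Gamma=\frac12\int(\dot\lambda\cdot K\theta_1-\lambda'\cdot K\theta_0)$. With $\delta A_\mu=-D_\mu\lambda$ this gives $\delta I_{WZ}=-\int\lambda'\cdot(KA_0+VA)$. By (\ref{GG}) and (\ref{HG}), the action $I$ of the model (\ref{MODEL}) has the opposite variation. Consequently
\begin{equation}
I_{eff}=I+I_{WZ}+\int d^2x\left(\partial_\mu b\cdot A^\mu+\tfrac12\xi\,b\cdot b+\partial_\mu\bar c\cdot D^\mu c\right)
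\end{equation}
is invariant under the gauge transformation with ghost parameter $c$, together with $\delta c=\frac12[c,c]$, $\delta\bar c=b$ and $\delta b=0$. For the model (\ref{MITRA}), with $\gamma=\exp(\psi/e)$, the density in (\ref{WZ}) is $-\dot\psi\psi'-\psi'^2-2e\psi'(A_0+A_1)$, as in \cite{RYA}.

An invariant action does not by itself show that the extended quantum theory has the same states as the anomalous one. We now quantize the two theories separately and compare them.

\subsection{The anomalous theory}

Let ${\cal F}$ be the space of those vectors in the Fock space of antiperiodic fermions on which all powers of the free hamiltonian $H_0$ are defined. We use the following standard facts \cite{PS}. The normal ordered currents act on ${\cal F}$, continuously in the test function. They obey (\ref{KM}), with $f=1$ and $\{\,,\}\to-i[\,,]$. They exponentiate to a smooth action of the centrally extended loop group.

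Let ${\cal W}$ be the space of smooth functionals $\Psi(A)$ of smooth potentials, with values in ${\cal F}$. With $E=-i\delta/\delta A$,
\begin{equation}
(\cG(\lambda)\Psi)(A)=i\,d\Psi_A(D\lambda)+(j_+(\lambda)+j_-(\lambda))\Psi(A).\label{GOP}
\end{equation}
The modes $\cG_n(X)=\cG(Xe^{inx})$ satisfy
\begin{equation}
[\cG_n(X),\cG_m(Y)]=i\cG_{n+m}([X,Y])+2\pi n\,\delta_{n+m,0}\,X\cdot KY.\label{MODES}
\end{equation}
They cannot all annihilate a state. As in the Gupta-Bleuler treatment of anomalous constraints \cite{FAD,KG}, we call $\Psi$ physical if
\begin{equation}
\cG_n(X)\Psi=0\qquad\mbox{for }X\in\fg_\pm,\quad\pm n\geq0.\label{GB}
\end{equation}

The electric energy needs a cutoff. Let $u_i$ be orthonormal eigenfunctions of $-D^2$ with eigenvalues $\nu_i^2$, and put
\begin{equation}
({\cal E}_\epsilon\Psi)(A)=-\tfrac12\sum_ie^{-\epsilon\nu_i^2}\,d^2\Psi_A(\bar u_i,u_i).\label{EE}
\end{equation}
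This is the second derivative of $\Psi$ contracted with the heat kernel of $D^2$. That kernel is smooth and gauge covariant, so ${\cal E}_\epsilon$ acts on ${\cal W}$ and commutes with $\cG$. The operator which represents $\int{\cal H}$ is
\begin{equation}
H_\epsilon={\cal E}_\epsilon+H_0+j_+(A)-j_-(A)+\int A\cdot\tilde KA,\qquad\tilde K=\tfrac12(K_++K_-+V).
\end{equation}
Including the multiplier $A_0=-SA$, the hamiltonian of the anomalous theory is
\begin{equation}
H_F=H_\epsilon+\cG(SA),
\end{equation}
where $A$ stands to the left of $\cG$. We have $[\cG(\mu),H_\epsilon]=i\int\mu'\cdot VA$ and, without any reordering,
\begin{equation}
[\cG(\mu),\cG(SA)]=i\cG(SD\mu)+i\cG([\mu,SA])+i\int\mu\cdot VA'.
\end{equation}
The sum is $[\cG(\mu),H_F]=i\cG(S\mu')$. Therefore $H_F$ preserves the conditions (\ref{GB}).

\subsection{The extended theory}

We represent $w$ on its irreducible vacuum module ${\cal V}$, in which $\langle0|w_n(X)=0$ for $X\in\fg_\pm$ and $\pm n\geq0$. On each simple ideal the level is a positive integer $k$, the absolute difference of the Dynkin indices of the two fermion representations. So ${\cal V}$ is unitary. The last term of (\ref{HT}) is represented by the energy operator $H_W$ of ${\cal V}$, with $H_W|0\rangle=0$ and $[w(\mu),H_W]=iw(S\mu')$. Thus
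\begin{equation}
\tilde H=H_\epsilon-w(SA)+H_W.
\end{equation}

A state $\Phi$ is specified by its components $\langle v|\Phi\rangle\in{\cal W}$, where $v$ runs over the vectors of finite energy in ${\cal V}$. Normalizability is taken up in Sec.~V. On polynomials in the ghost modes the BRST charge is
\begin{equation}
Q=\tilde\cG(c)-\frac i2\int[c,c]\cdot\frac{\delta}{\delta c}.
\end{equation}
The central terms of $\cG$ and $w$ cancel, so $Q$ is the coboundary operator of Lie algebra cohomology and $Q^2=0$. There are no states of negative ghost number. Hence the cohomology at ghost number zero consists of the solutions of
\begin{equation}
\cG_n(X)\langle v|\Phi\rangle=-\langle v|w_n(X)|\Phi\rangle\qquad\mbox{for all }n,X,v.\label{DIRAC}
\end{equation}

\subsection{Equivalence of the two theories}

If $\Phi$ solves (\ref{DIRAC}), then $\Psi=\langle0|\Phi\rangle$ satisfies (\ref{GB}). The mode sum for $-w(SA)\Phi$ converges, component by component, to $\cG(SA)\Phi$, because $A$ is smooth. Therefore $\tilde H\Phi=(H_F+H_W)\Phi$. By the commutators given above this again solves (\ref{DIRAC}), and
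\begin{equation}
\langle0|\tilde H|\Phi\rangle=H_F\langle0|\Phi\rangle.\label{INT}
\end{equation}

Now the operations $\langle v|\mapsto-\langle v|w_n(X)$ obey the algebra (\ref{MODES}). Equation (\ref{DIRAC}) says that $\langle v|\mapsto\langle v|\Phi\rangle$ is a homomorphism from the irreducible vacuum module of that algebra into ${\cal W}$. The module is generated by $\langle0|$, so $\Psi$ determines $\Phi$.

Conversely, a physical $\Psi$ comes from some $\Phi$ precisely when it obeys all the relations which $\langle0|$ obeys. These are known (\cite{KAC}, Corollary 10.4). They are generated by (\ref{GB}) and by one further relation for each simple ideal in $\fg_\pm$,
\begin{equation}
\cG_{\mp1}(e_\vartheta)^{k+1}\Psi=0,\label{NULL}
\end{equation}
where $e_\vartheta$ is the root vector of the highest root. The centre gives no further relation, since its Fock module is irreducible. The condition (\ref{NULL}) is thus peculiar to the non-Abelian theory. We cannot deduce it from the vanishing of a norm, because ${\cal W}$ carries no invariant scalar product that we could use.

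Instead we use the group action. The operators $Y_-=\cG_{\mp1}(e_\vartheta)$, $Y_+=\cG_{\pm1}(\bar e_\vartheta)$ and their commutator span the complexified Lie algebra of an $SU(2)$ in the extended loop group \cite{PS}. This $SU(2)$ acts on ${\cal W}$ by transforming $A$ and the Fock vector together. By (\ref{GB}) and (\ref{MODES}), $Y_+\Psi=0$ and $\Psi$ has third component of spin $k/2$.

Fix $A$ and $\chi\in{\cal F}$, and consider the smooth function $f(u)=\langle\chi|(u\Psi)(A)\rangle$ on $SU(2)$. The generators act on $f$ as invariant vector fields, which commute with the projections onto the terms of its Peter-Weyl expansion. Each term is therefore a highest weight vector of weight $k/2$. Only the term of spin $k/2$ can be such a vector. Hence $Y_-^{k+1}f=0$. Setting $u=1$ proves (\ref{NULL}).

\result{2}{The map $\Phi\mapsto\langle0|\Phi\rangle$ is a linear bijection from the BRST cohomology at ghost number zero onto the physical states (\ref{GB}) of the anomalous theory. It is independent of the cutoff and carries $\tilde H$ into $H_F$ for every $\epsilon>0$.}

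The finite dimensional analogue of the bijection is the shifting of a constraint by a coadjoint orbit \cite{GS}. Equation (\ref{INT}) shows that here it also respects the dynamics.

\section{The hamiltonian on the physical states}

Result 2 lets us give the anomalous theory the scalar product of an ordinary gauge theory. We reduce to constant potentials, as was done for vector QCD$_2$ by Langmann and Semenoff, who outlined an operator construction of that theory \cite{LS}. We then remove the cutoff and prove the bounds that we need.

Let $\mathfrak t$ be a Cartan subalgebra. Choose an orthonormal basis $e_\sigma$ of the complexified algebra with $[z,e_\sigma]=i(\sigma\cdot z)e_\sigma$ for $z\in\mathfrak t$, and $\bar e_\sigma=e_{-\sigma}$. The label $\sigma$ runs over the roots and over $\dim\mathfrak t$ copies of zero. Invariance of the scalar product gives $[\bar e_\sigma,e_\sigma]=-i\sigma$.

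Every potential with regular holonomy is gauge equivalent to a unique constant $z$ in
\begin{equation}
\mathfrak a=\{z\in\mathfrak t:\ 0<\sigma\cdot z<1\mbox{ for all positive roots }\sigma\}.
\end{equation}
The stabilizer of $z$ consists of the constant transformations generated by $\mathfrak t$. The Haar measure of the holonomy reduces to $\Lambda^2dz$, where $\Lambda=\prod_{\sigma>0}\sin\pi\sigma\cdot z$.

Let $\rho=j_++j_-+w$ and $L=H_0+H_W$. Let ${\cal D}$ be spanned by the functions $\varphi(z)=f(z)v$, where $f\in C_c^\infty(\mathfrak a)$ and $v$ is an eigenvector of $L$ annihilated by the constant Cartan modes of $\rho$. The current $\rho$ has no central term. So $\Phi(z)=\varphi(z)/\Lambda(z)$ extends by gauge covariance, and by zero on the remaining potentials, to a smooth solution of (\ref{DIRAC}). In particular the conditions (\ref{GB}) have infinitely many independent solutions. We define the physical Hilbert space as the completion of ${\cal D}$ in the positive norm $\int_{\mathfrak a}\|\varphi\|^2dz$.

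By (\ref{GOP}) the constraint reads $d\Phi_A(D\lambda)=i\rho(\lambda)\Phi(A)$. Differentiating along $D\bar\lambda$ gives
\begin{equation}
d^2\Phi(D\bar\lambda,D\lambda)+d\Phi([D\bar\lambda,\lambda])=-\rho(\lambda)\rho(\bar\lambda)\Phi.
\end{equation}
At $A=z$ take $\lambda=e_\sigma e^{inx}$, so that $D\lambda=i\nu\lambda$ with $\nu=n+\sigma\cdot z$. Writing $\rho_{n\sigma}=\rho(\lambda)$, we find for $\nu\neq0$
\begin{equation}
d^2\Phi(\bar\lambda,\lambda)=\nu^{-1}\sigma\cdot\nabla\Phi-\nu^{-2}\rho_{n\sigma}^\dagger\rho_{n\sigma}\Phi.\label{HESS}
\end{equation}
The order of the two currents is immaterial, since their commutator is a constant Cartan mode.

We insert (\ref{HESS}) in (\ref{EE}). The modes with $\nu=0$ give $-\nabla^2/4\pi$. As $\epsilon\to0$, $\sum_ne^{-\epsilon\nu^2}/\nu\to\pi\cot\pi\sigma\cdot z$ for each root. The derivative terms thus combine into $-\frac1{4\pi}\Lambda^{-2}\nabla\cdot\Lambda^2\nabla$. On $\varphi$ this is $-\nabla^2/4\pi$ plus a constant, because $\nabla^2\Lambda/\Lambda$ is constant by the Weyl denominator formula. We drop this constant and also subtract the vacuum energy
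\begin{equation}
c_\epsilon=\sum_{n\geq1}\sum_\sigma\frac{k_\sigma}{n}e^{-\epsilon n^2},\qquad k_\sigma=\bar e_\sigma\cdot\tilde Ke_\sigma.
\end{equation}

Split $\rho=\ell+r$ into its left and right moving parts,
\begin{equation}
\ell(\lambda)=j_+(\lambda)+\tfrac12w((1-S)\lambda),\qquad r(\lambda)=j_-(\lambda)+\tfrac12w((1+S)\lambda).
\end{equation}
These commute with each other and have Schwinger terms $\tilde K$ and $-\tilde K$. The term by term limit of $\tilde H-c_\epsilon$ is
\begin{equation}
H_{ph}=-\frac{\nabla^2}{4\pi}+L+\ell(z)-r(z)+2\pi z\cdot\tilde Kz+\sum_{\sigma\neq0}\frac{\rho_{0\sigma}^\dagger\rho_{0\sigma}}{4\pi(\sigma\cdot z)^2}+\sum_{n\geq1}\sum_\sigma U_{n\sigma},\qquad U_{n\sigma}=\frac{\rho_{n\sigma}^\dagger\rho_{n\sigma}}{2\pi\nu^2}-\frac{k_\sigma}{n}.\label{HPH}
\end{equation}

We first show that the limit exists. For $n\geq1$ write $\rho_{n\sigma}=\ell_{n\sigma}+r_{n\sigma}^\dagger$. Both $\ell_{n\sigma}$ and $r_{n\sigma}$ lower $L$ by $n$, and
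\begin{equation}
[r_{n\sigma},r_{n\sigma}^\dagger]=2\pi nk_\sigma+r(\sigma).\label{RR}
\end{equation}
If $v$ is an eigenvector of $L$ and $n$ exceeds its eigenvalue, then
\begin{equation}
U_{n\sigma}v=\frac{\ell_{n\sigma}^\dagger r_{n\sigma}^\dagger v}{2\pi\nu^2}+\left(\frac{nk_\sigma}{\nu^2}-\frac{k_\sigma}{n}+\frac{r(\sigma)}{2\pi\nu^2}\right)v.
\end{equation}
The first vector has norm $O(1/n)$, and these vectors are orthogonal for different $n$. The second has norm $O(1/n^2)$. The same estimates hold uniformly in $\epsilon$ when the cutoff is present, since $e^{-\epsilon\nu^2}-e^{-\epsilon n^2}=O(1/n)$ uniformly. By dominated convergence, $(\tilde H-c_\epsilon)\varphi\to H_{ph}\varphi$ in norm for every $\varphi\in{\cal D}$. By (\ref{HPH}), $H_{ph}$ is symmetric.

Next we bound $H_{ph}$ from below. In a unitary theory the energy dominates the Sugawara energy of any current subalgebra \cite{GKO}. For a unit vector $v$, a constant $z\in\mathfrak t$ and any $t>0$ this gives
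\begin{equation}
\sum_{n\geq1}\sum_\sigma\|\ell_{n\sigma}v\|^2\leq C\langle L\rangle,\qquad|\langle j_\pm(z)\rangle|\leq t\langle h_\pm(1)\rangle+\frac\pi t\,z\cdot K_\pm z.\label{SUG}
\end{equation}
A bound of the second kind also holds for $w$. Here and below $C$ denotes constants independent of $v$, $z$ and $n$.

For central $z$, $w(z)$ vanishes on ${\cal V}$. Hence for $t<1$
\begin{equation}
L+\ell(z)-r(z)+2\pi z\cdot\tilde Kz\geq(1-t)L+\pi z\cdot\left[V-(t^{-1}-1)(K_++K_-)\right]z.\label{MAT}
\end{equation}
The matrix in brackets is positive for $t$ close to one, because $V>0$. The semisimple part of $z$ is bounded on $\mathfrak a$. By (\ref{SUG}) its contribution is bounded by an arbitrarily small multiple of $L$ plus a constant. So on all of $\mathfrak a$ the left side of (\ref{MAT}) exceeds $2\delta(L+z\cdot z)-C$ for some $\delta>0$.

For the Coulomb terms we use
\begin{equation}
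\|\rho_{n\sigma}v\|^2\geq(1-1/n)\|r_{n\sigma}^\dagger v\|^2-n\|\ell_{n\sigma}v\|^2,\qquad\|r_{n\sigma}^\dagger v\|^2\geq2\pi nk_\sigma+\langle r(\sigma)\rangle.
\end{equation}
The first inequality follows from the Schwarz inequality and the second from (\ref{RR}). Since $|\nu-n|<1$, for $n\geq2$ they give
\begin{equation}
\langle U_{n\sigma}\rangle\geq-\frac C{n^2}\langle L+1\rangle-\frac Cn\|\ell_{n\sigma}v\|^2.
\end{equation}
By (\ref{SUG}) the sum over $n>n_0$ is at least $-(C/n_0)\langle L+1\rangle$. Choose $n_0$ with $C/n_0\leq\delta$. The finitely many terms with $n\leq n_0$ obey $U_{n\sigma}\geq-k_\sigma/n$, and the terms with $n=0$ are non-negative. Altogether, on ${\cal D}$,
\begin{equation}
H_{ph}\geq-\frac{\nabla^2}{4\pi}+\delta(L+z\cdot z)-C.
\end{equation}

A symmetric operator which is bounded below has a self-adjoint Friedrichs extension \cite{RS}, and we take this as the hamiltonian. The right side describes an oscillator with Dirichlet conditions on $\mathfrak a$, together with the conformal energy $L$. It has a discrete spectrum and a finite partition function. The min-max principle \cite{RS} transfers both properties to $H_{ph}$.

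\result{3}{After the subtraction of a constant, the hamiltonian of the anomalous theory converges on the dense set ${\cal D}$ of physical states as the cutoff is removed. The limit (\ref{HPH}) is bounded below for all values of the couplings. Its Friedrichs extension generates a unitary time evolution, has a discrete spectrum, and has a finite partition function at every temperature.}

As a check, for the model (\ref{MITRA}) the zero mode part of (\ref{HPH}) is $-\partial_z^2/4\pi+4\pi e^2z^2$. Its frequency is $2e$, the known mass of the boson.

\section{Gauge invariant reformulation in the usual phase space}

Mitra and Rajaraman \cite{MR} keep a first class half of the constraints and read the other half as gauge conditions. The hamiltonian is changed by terms which vanish on the constraints. We apply this to the theory with left moving fermions only. Then $K>0$, and Result 1 gives $V=K$.

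The colour current is carried by a Wess-Zumino-Witten field $g\in G$. Now put $\theta=-dg\,g^{-1}$. The kinetic part of the first order action is $-\int\Pi\cdot\theta_0+\Gamma[g]$. This phase space contains two commuting currents \cite{WIT},
\begin{equation}
j=g^{-1}(\tfrac12K\theta_1-\Pi)g,\qquad\bar\jmath=\Pi+\tfrac12K\theta_1,
\end{equation}
with Schwinger terms $K$ and $-K$. They generate $\delta g=-g\lambda$ and $\delta g=\lambda g$. The chiral model has $j_+=j$, $h_+=\frac12j\cdot K^{-1}j$ and the four constraints
\begin{equation}
\omega_1=\bar\jmath,\qquad\omega_2=\pi_0,\qquad\omega_3=DE+j,\qquad\omega_4=(A_0+A)'.
\end{equation}

The chiral constraint $\omega_1$ obeys exactly the algebra (\ref{WW}). So the Wess-Zumino current is already present in the usual phase space. We keep $\omega_2$ and $\omega_3+\omega_1$, which are first class, and we use (\ref{HT}) with $w=\bar\jmath$:
\begin{equation}
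\tilde{\cal H}=\tfrac12E\cdot E+\tfrac12(j+KA)\cdot K^{-1}(j+KA)+\tfrac12(\bar\jmath-KA)\cdot K^{-1}(\bar\jmath-KA).
\end{equation}
Put $\tilde A_\mu=gA_\mu g^{-1}$, $X_\mu=\theta_\mu+\tilde A_\mu-A_\mu=-(D_\mu g)g^{-1}$ and $\hat\Pi=\Pi-\frac12K(A_1+\tilde A_1)$. The last two terms of $\tilde{\cal H}$ then equal $\hat\Pi\cdot K^{-1}\hat\Pi+\frac14X_1\cdot KX_1$. Eliminating $E$ and $\hat\Pi$ from the first order action, we get
\begin{equation}
\tilde I=\int d^2x\left[\tfrac12F_{01}\cdot F_{01}+\tfrac14X_\mu\cdot KX^\mu+\tfrac12\epsilon^{\mu\nu}\left((A_\mu+\tilde A_\mu)\cdot K\theta_\nu+A_\mu\cdot K\tilde A_\nu\right)\right]+\Gamma[g],\label{QCD}
\end{equation}
with $\epsilon^{01}=1$. This is the vector gauged Wess-Zumino-Witten model with a Yang-Mills term, that is, the colour sector of bosonized massless vector QCD$_2$. For $g=\exp(-\phi/e)$ and $K=2e^2$ its matter part is $\frac12\partial_\mu\phi\,\partial^\mu\phi+2e(A_0\phi'-A_1\dot\phi)$, which is the result of \cite{RYA}.

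The combination $\omega_3+\eta\omega_1$ has Schwinger term $(1-\eta^2)K$. Closure on a simple ideal requires in addition $\eta^2=\eta$. For $U(1)$ both signs of $\eta$ are allowed, in agreement with the vector and axial models of \cite{AR21}. For a non-Abelian group only $\eta=1$ is possible.

On the circle the gauge $\bar\jmath=0$ cannot always be reached. The field $K^{-1}\bar\jmath$ transforms as a potential, so it can be gauged away exactly when its holonomy is trivial. Its equation of motion is
\begin{equation}
\partial_0\bar\jmath=[\lambda,\bar\jmath]-K\lambda',\qquad\lambda=K^{-1}\bar\jmath-A-A_0.
\end{equation}
This is a gauge transformation, so the conjugacy class of the holonomy is conserved. For $\bar\jmath=0$ it reduces to $\omega_4=0$, and the remaining equations for $A$, $E$ and $j$ reduce to (\ref{EOM}) and $\omega_3=0$.

There is a quantum counterpart. Add right moving fermions in the same representation as the left moving ones. Their currents generate from the Fock vacuum a unitary, hence irreducible, vacuum module, which is ${\cal V}$. The construction of Sec.~V applies to this vector theory, with the whole right moving Fock space in place of ${\cal V}$. (If $\fg$ has a centre, we fix the central charges of these fermions. They add to (\ref{MAT}) only a term linear in $z$.) The operator (\ref{HPH}) contains the added fermions only through their currents and their free energy. It therefore commutes with the projector onto ${\cal V}$, which preserves ${\cal D}$. The same is then true of its Friedrichs extension.

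\result{4}{For fermions of one chirality, the Mitra-Rajaraman reformulation of the Lorentz invariant Faddeevian theory is the vector theory (\ref{QCD}). On the circle, the classical chiral theory is the sector in which $K^{-1}\bar\jmath$ has trivial holonomy. The quantum chiral theory is unitarily equivalent to the sector of vector QCD$_2$ in which the right moving fermions lie in the current algebra module of their vacuum. In particular, each of its energy levels is an energy level of vector QCD$_2$.}

The decomposition of vector QCD$_2$ into such modules is the one used by Kutasov and Schwimmer \cite{KS}.

\section{Comparison with the one-parameter class of Faddeevian regularizations}

Result 1 disagrees with \cite{AINW,AR03,AR06}, so we check it by a calculation which uses no constraint analysis. The Abelian lagrangian of those papers is
\begin{equation}
{\cal L}=\tfrac12(\dot\phi^2-\phi'^2)+e(\dot\phi+\phi')(A_0-A_1)+\tfrac12e^2(A_0^2+2\alpha A_0A_1+\beta A_1^2)+\tfrac12F_{01}^2.
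\end{equation}
Apart from a free chiral boson it is the model (\ref{MODEL}) with
\begin{equation}
K=2e^2,\qquad B=e^2(1+\alpha),\qquad V=-e^2(1+\beta),\qquad\kappa=-2e^2\alpha.
\end{equation}
The second condition in (\ref{COND}) is solved by $V=\kappa$, or $\beta=2\alpha-1$, which is the class of \cite{AINW}. The first condition requires $\alpha=-1$.

Insert plane waves in the Euler-Lagrange equations and eliminate $\phi$. With $s=(\omega-p)/(\omega+p)$, the condition for a nonzero $(A_0,A_1)$ is
\begin{equation}
\left[p^2+e^2(1-s)\right]\left[\omega^2+e^2(\beta-s)\right]-\left[\omega p+e^2(\alpha+s)\right]^2=0.
\end{equation}
For $\beta=2\alpha-1$ this becomes
\begin{equation}
\omega^2-p^2=-\frac{e^2(1-\alpha)^2}{\alpha}-\frac{e^2(1+\alpha)^2}{2\alpha}\,\frac{\omega-p}{p}.
\end{equation}
The first term is the squared mass reported in \cite{AINW,AR03}. The second term is not boost invariant, and it makes one frequency diverge as $N/p$ when $p\to0$. It vanishes only at Mitra's point $\alpha=-1$, $\beta=-3$. No other choice of $\beta$ removes the divergence, since $N$ does not depend on $\beta$.

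The origin of the difference can be located. The Dirac brackets in Eq.~(22) of \cite{AINW} include a nonlocal bracket of the electric field with itself. Together with the term $\frac12E^2$ in the hamiltonian it produces the term $N\partial_x^{-1}E$ of (\ref{LIN}). This term is absent from the equation of motion (25) of \cite{AINW}, and from Eq.~(34) of \cite{AR03}.

Continuous families do exist, but they need two $U(1)$ factors. For an Abelian group with $B=0$, equations (\ref{COV}) give $\partial_-a_+=(1-S)E$, and hence $(\Box+K_++K_-+V)E=0$. Take $K_+={\rm diag}(q,0)$ and $K_-={\rm diag}(0,q)$ with $q>0$. Then
\begin{equation}
V=q\begin{pmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau\end{pmatrix}
\end{equation}
satisfies (\ref{COND}) for every real $\tau$. The squared masses are $q(1+e^{\pm\tau})$, so the parameter is physical.

\section{Discussion}

The question raised in \cite{RYA} can now be answered. For the chiral Schwinger model, Lorentz invariance and a non-negative mass term leave a single Faddeevian regularization. Its mass term is the energy of a current of the opposite chirality, written in the gauge in which that current vanishes. The BFV method supplies this current as a new field, while the Mitra-Rajaraman method finds it in the chiral constraint. The two reformulations of \cite{RYA} therefore have the same constraint algebra and the same hamiltonian (\ref{HT}). Nothing in this mechanism depends on the model being Abelian or solvable, and it holds for the operator theory as well.

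The scope of the results is as follows. Result 1 concerns the bosonized canonical theory on the line, in which the anomaly is already included. Results 2 and 3, and the quantum part of Result 4, hold on a circle. They use the scalar product of the gauge invariant theory and the Friedrichs boundary condition at the walls of $\mathfrak a$. We have not imposed large gauge transformations, computed the cohomology at higher ghost number, or taken the limit of infinite volume. For fermions of one chirality, Result 4 reduces the last problem to the same problem for one sector of vector QCD$_2$.

\end{document}
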